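# Scaling laws for the order–disorder transition in the Chialvo–Bak 'minibrain'

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the three-layer Chialvo–Bak 'minibrain' with $n$ inputs, $K\asymp n$ outputs and $\zeta nK$ intermediary neurons. Simulations by Wakeling [Physica A 325 (2003) 561] indicated a phase transition at $\zeta=1$, with avalanche exponent $1.3$. We prove that the transition exists and find its scaling laws. The number of errors needed to learn a map is asymptotically $nK\zeta\ln[\zeta/(\zeta-1)]$ for $\zeta>1$ and $\frac12nK\ln n$ at $\zeta=1$. For $\zeta<1$ it exceeds $nK$ by at least a power of $n$. We also obtain the avalanche distribution and its critical finite-size scaling function in closed form; the exponent is $3/2$. These results hold for any order of presentation and a wide class of feedback rules. For feedback proportional to synaptic strength, we further show that learning in the disordered phase takes $\exp[n(\zeta-1-\ln\zeta)+o(n)]$ errors.

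*Key words:* Phase transitions, Neural networks, Extremal dynamics, Avalanches

## 1 Introduction

A network can learn with no mechanism other than the weakening of synapses that have just caused a mistake. The 'minibrain' of Chialvo and Bak [1,2] does this by combining negative feedback with winner-takes-all dynamics. Correcting one response may, however, destroy another. Wakeling [3] found numerically that the outcome of this competition depends on a single geometric parameter $\zeta$. The cost of learning rose abruptly near $\zeta=1$, where adaptation to a small change of task followed a power law with exponent about $1.3$. He attributed this to interference between paths and left the analytic theory open. The threshold has been quoted in later work [4,5], and a Markov-chain description of the model appears in [6]. We know of no proof of the transition and no derivation of its scaling functions.

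In this paper we provide both. We work with the actual synaptic strengths, which in general remember past punishments. Our main step is to couple the number of correctly wired inputs to a birth–death chain, accurately enough to resolve the critical window and the rare largest avalanches. The chain is a discrete-time infinite-server queue, and its first-passage theory is classical [7,8]. Its critical limit laws are also known from epidemic models [9,10]. What is new is the reduction of the minibrain to this chain, and the resulting theorems about the network.

## 2 The minibrain and its negative feedback

The network has $n$ input, $M$ intermediary and $K$ output neurons, with a synapse from each neuron to every neuron of the next layer. Initial strengths are independent and uniform on $[0,1]$. A firing neuron sends its signal along its strongest outgoing synapse, which we call its *winner*. A presented input $i$ thus fires one intermediary neuron and one output. If this output is the target $f(i)$, nothing changes. Otherwise both synapses used are punished.

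We consider two rules. In each, all random amounts are drawn independently.

**(A) Additive feedback.** A punished synapse loses an amount $\delta>0$. The law of $\delta$ is fixed and has a bounded density, possibly zero, on some interval $(0,\delta_0]$. This includes fixed amounts and amounts uniform on $[0,1]$, the laws used in [2,4].

**(P) Proportional feedback.** A punished synapse of strength $w$ loses an amount uniform on $[0,w]$.

Inputs may be presented cyclically, at random, or by any rule based on past firing, provided no input is neglected forever. A *stage* ends when every input has been answered correctly, during that stage, since the last error.

In stage $0$ the network learns a map $f_0$ under which each output has a bounded number of preimages, for example $i\mapsto i\bmod K$. At the start of each later stage, one uniformly chosen input receives a uniformly chosen different target. Let $\rho_m$ be the number of errors in stage $m$. Then $\rho_0$ is the learning cost of [3], and $\rho_m$ for $m\ge1$ is the avalanche size.

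Write
$$\zeta=\frac{M}{nK},\qquad a=\frac MK=\zeta n .$$
We let $n\to\infty$ with $K/n$ bounded between positive constants. The regime is *ordered* if $\zeta$ has a limit in $(1,\infty)$, *critical* if $\sqrt n(\zeta-1)\to\theta\in\mathbb R$, and *disordered* if $\zeta$ has a limit in $(0,1)$. In limiting formulae, $\zeta$ denotes its limit.

## 3 Learning and adaptation across the transition

### 3.1 Results

Put
$$A_\theta(\lambda)=\int_0^\infty v^{\lambda-1}e^{-\theta v-v^2/2}\,dv,\qquad J=\zeta-1-\ln\zeta .$$

**Theorem 1 (learning).** *The following hold under either rule.*

*(a) In the ordered regime,*
$$\frac{\rho_0}{nK}\to\zeta\ln\frac{\zeta}{\zeta-1}\quad\text{in probability.}\tag{1}$$

*(b) In the critical regime, $\rho_0/(nK)-\frac12\ln n$ converges in law to a variable $W$ with $\mathbb E e^{-\lambda W}=\Gamma(\lambda)/A_\theta(\lambda)$ for $\lambda>0$. If $\theta=0$, then $W$ has the law of $-\ln|\xi|$ with $\xi$ standard normal.*

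*(c) In the disordered regime, $\mathbb P(\rho_0\ge n^{1/200}\,nK)\to1$. Under (P), moreover, $n^{-1}\ln\rho_0\to J$ in probability.*

*Under (P) the mean has the same leading behaviour: in the three regimes respectively, $\mathbb E\rho_0$ obeys (1), $\mathbb E\rho_0\sim\frac12nK\ln n$, and $n^{-1}\ln\mathbb E\rho_0\to J$.*

Equation (1) gives the large-network curve for the data collapse in Fig. 3 of [3]. To describe adaptation, let $I_1$ be the modified Bessel function and set
$$g_\zeta(x)=\frac{\sqrt\zeta}{x}\,e^{-(1+1/\zeta)x}\,I_1\!\left(\frac{2x}{\sqrt\zeta}\right).$$

**Theorem 2 (avalanches).** *Under (A), let $m\ge1$ be fixed. Under (P), let $m=m(n)\ge1$ be arbitrary.*

*(a) In the ordered and critical regimes, $\mathbb P(\rho_m\le xK)\to\int_0^xg_\zeta$ for every $x>0$.*

*(b) In the critical regime with $\theta=0$, if $x=x(n)\to\infty$ and $x=O(n)$, then*
$$\mathbb P(\rho_m>xK)\sim\left[\frac{\pi n}{2}\left(e^{2x/n}-1\right)\right]^{-1/2}.\tag{2}$$

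*(c) Under (P) with $m$ fixed, the limit in (a) also holds in the disordered regime, where $g_\zeta$ has total mass $\zeta$. An avalanche therefore escapes the scale $K$ with limiting probability $1-\zeta$.*

For large $x$,
$$g_\zeta(x)\sim\frac{\zeta^{3/4}}{2\sqrt\pi}\,x^{-3/2}\exp\left[-(1-\zeta^{-1/2})^2x\right].$$
The avalanche exponent is thus $3/2$, and the cutoff diverges as $(\zeta-1)^{-2}$. By (2), the critical tail is $(\pi x)^{-1/2}$ throughout $1\ll x\ll n$.

The density associated with (2) is proportional to $e^{2t}(e^{2t}-1)^{-3/2}$, where $t=\rho_m/(nK)$. Its local exponent is $3t/(1-e^{-2t})-2t$. This is below $3/2$ for $0<t\le1$ and equals about $1.37$ at $t=\frac12$. The dip may explain the value $1.3$ measured on small networks, although our theorems concern only large ones.

We turn to the proofs. Set
$$\Lambda=n^{1/100},\qquad D=\lceil\Lambda^{10}\rceil,\qquad\varepsilon=\Lambda^6/M .$$
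Constants $c,C>0$ do not depend on $n$, which is taken large. 'With overwhelming probability' (w.o.p.) means with probability $1-O(n^{-k})$ for every $k$. A count whose increments have bounded conditional probabilities is estimated by binomial comparison and Chernoff's bound. We write $b$ for the largest number of inputs sharing a target in the maps under consideration.

### 3.2 Path interference

The probability that two initial paths overlap, studied in [3], is
$$1-\prod_{i<n}(1-i/M)=1-e^{-n/(2\zeta K)}+o(1).$$
This is smooth at $\zeta=1$, so to locate the transition we must follow interference in time.

We reveal the identity and strength of a winner only when it carries a signal. All conditional probabilities refer to this history. The successive winners at different neurons form independent sequences, and we reveal an initial segment of each. They therefore remain conditionally independent.

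An input is *free* if it has never been presented or if its last presentation was an error. Otherwise it is *attached* to the intermediary neuron that it last fired. An attached input is *settled* if no error has since passed through that neuron, and *dislodged* if one has. The current winner of an input is unrevealed exactly when the input is free. That of an intermediary neuron is unrevealed exactly when the neuron carries no settled input.

We call a presentation of a free input a *probe*, and a presentation of a dislodged input a *retrial*. Presenting a settled input changes nothing. A reassignment and the first error that follows it, necessarily made by the reassigned input, count as one step, the *opening* of the stage.

A stage has no further errors once all inputs are settled. Each error is followed by exactly one probe of the input concerned. Hence, if $\tau$ is the number of probes in a stage,
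$$\rho_0=\tau-n,\qquad\rho_m=\tau\quad(m\ge1).\tag{3}$$
Only finitely many retrials occur between probes, since each either frees an input or reduces the number of dislodged ones.

A success is *regular* if it occurs at a probe that reaches a neuron with no attached input. A settled input is regular if it became settled in this way, and *irregular* otherwise. Let $Y$ and $Z$ count the regular and irregular inputs, so that learning is complete when $Y+Z=n$.

The neuron of a regular input carries no other regular input and no dislodged input. Retrials therefore leave $Y$ unchanged. A probe raises $Y$ by one if it is a regular success. It lowers $Y$ by one if it reaches the neuron of a regular input with a different target. Denote the conditional probabilities of these two events by $p$ and $q$.

**Lemma 1.** *Consider a neuron with $N$ outgoing synapses, at which $s\le N/2$ winners have been revealed. Under (A) there is $\delta_1>0$ with the following property. If the revealed strengths are at least $1-\delta_1$, each synapse is the next winner with probability at most $C/N$, and each unused synapse with probability $(1+O(s/N))/N$. Under (P) the next winner is exactly uniform, without restriction on $s$.*

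*Proof.* Under (P), the successive values of $-\ln w$ at a synapse form a rate-one Poisson process. The winners are the marks in a superposition of $N$ such processes. These marks are uniform and independent of one another and of the positions.

Under (A), let $C_0\ge1$ bound the density on $(0,\delta_0]$, and put $\delta_1=\min\{\delta_0/2,1/(2C_0)\}$. Let $\ell$ be the last revealed strength, with $\ell=1$ if $s=0$. The competing strengths are conditionally independent, and the unused ones are uniform on $[0,\ell]$.

A used synapse last seen at strength $w$ now has strength $w-\delta$, conditioned on $\delta>w-\ell$. This condition has probability at least $1/2$. The synapse therefore exceeds $\ell-x$ with probability at most $2C_0x$ for $x\le\delta_1$, and so at most $Cx$ for all $x$. The largest unused strength lies below $\ell$ by at most $2/N$ on average. Hence each used synapse wins with probability at most $C/N$. The unused synapses share the remaining probability equally. ∎

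Under (P), the lemma gives
$$\frac{1-n/M}{K}\le p\le\frac1K,\qquad\frac{Y-b}{M}\le q\le\frac YM.\tag{4}$$
Under (A) we must control the memory that accumulates in the strengths.

**Lemma 2.** *Under (A), with $m$ fixed, there is a stopping time $\sigma$ which w.o.p. does not occur within the first $\Lambda M$ probes of stages $0,\dots,m$ or their ensuing retrials. Before $\sigma$:*

*(i) a probe reaches any given neuron with probability at most $C/M$;*

*(ii) a neuron with no settled input points to any given output with probability at most $\kappa=C/K$;*

*(iii) $|p-1/K|\le\varepsilon$ and $|q-Y/M|\le\varepsilon$.*

*Under (P) these bounds hold at all times when $b\le\Lambda$.*

*Proof.* The last claim follows from Lemma 1 and (4). Under (A), $b$ is bounded. Let $\sigma$ be the first step at which one of the following fails.

- (S1) Each intermediary neuron has been reached by at most $\Lambda^2$ probes.
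- (S2) Each input has made at most $\Lambda^3n$ probes.
- (S3) For each input $i$, at most $\Lambda^5$ regular successes have occurred at neurons previously reached by $i$.
- (S4) All revealed strengths are at least $1-\delta_1$, and each output has been fired by at most $\Lambda^3n$ distinct neurons.

Each arrival at an intermediary neuron leads to at most one error there. Up to and including $\sigma$, such a neuron has therefore revealed at most $\Lambda^2+2$ winners. Lemma 1 now gives (i) and (ii).

Consider a probe by $i$. Set aside the neurons that carry an attached input, have been reached by $i$, or have fired $f(i)$. There are $O(\Lambda^3n)$ of these, and each contributes at most $C/(MK)$ to $p$. Every other neuron contributes $(1+O(\Lambda^3/n))/(MK)$. Thus $p=1/K+O(\Lambda^3/M)$.

There are $Y-O(b)$ regular inputs with target different from $f(i)$. Since $i$ is free, it has made an error at every neuron it previously reached. Any regular input now on such a neuron settled after that error, so by (S3) there are at most $\Lambda^5$ of them. Each of the others is hit with probability $(1+O(\Lambda^3/n))/M$. Thus $q=Y/M+O(\Lambda^5/M)$, proving (iii).

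It remains to show that w.o.p. no condition fails first within $\Lambda M$ probes. The counts in (S1) and (S3) grow with probability at most $C/M$ and $C\Lambda^3/M$ per probe. They are dominated by binomial variables of means $C\Lambda$ and $C\Lambda^4$, so w.o.p. they all stay within their bounds.

For (S2), we have $p\ge1/(2K)$. An input making $\Lambda^3n$ probes therefore has w.o.p. at least $c\Lambda^3$ regular successes. All but the last must be undone, either by one of the $m$ openings or by a probe reaching the neuron to which the input is attached. By (i) there are w.o.p. at most $\Lambda^2$ such probes, a contradiction.

For (S4), the $s$-th winner is at least as strong as the $s$-th largest initial strength. W.o.p. every neuron starts with at least $\delta_1N/2$ strengths above $1-\delta_1$, whereas it reveals only $o(N)$ winners. Finally, by symmetry, a given output is among the first $\Lambda^2+2$ winners of an intermediary neuron with probability at most $(\Lambda^2+2)/K$. These events are independent across neurons, and their expected number is $O(\Lambda^2n)$. ∎

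We next show that irregular inputs are rare. Let $V$ be the number of neurons that carry one. Settled inputs on the same neuron share a target, so $Z\le bV$. In the next lemma probes are counted across stages, and under (A) the process is stopped at $\sigma$.

**Lemma 3.** *Fix $z\ge2$ and a sequence of maps with $b\le\Lambda$. Let $V_t^*$ be the largest value of $V$ from the $t$-th probe until just before the next. With $C$ depending on $z$,*
$$\mathbb P(V_t^*\ge v)\le z^{-v}\times\begin{cases}\Phi_0\,e^{Cbt/M}&\text{under (A)},\\ \Phi_0(1-1/M)^t+e^{Cb}&\text{under (P)}.\end{cases}\tag{5}$$
*Here $\Phi_0=1$ if counting starts at stage $0$, and $\Phi_0\le Cz^n$ if it starts at a later stage.*

*Proof.* Let $d$ count the dislodged inputs, and put $y=1+z\kappa$ and $\Phi=z^Vy^d$. Then $y^d\le C$ and $y^b\le1+2bz\kappa\le z$.

First, $\Phi$ is a supermartingale between probes. A retrial at a neuron with no settled input lowers $d$ by one, and raises $V$ by one with probability at most $\kappa$. The mean multiplier of $\Phi$ is then at most $(1+z\kappa)/y=1$. At any other retrial, the settled inputs present are irregular. A success lowers $d$, while an error lowers $V$ and raises $d$ by at most $b$. Neither increases $\Phi$. An opening also lowers $V$ whenever it dislodges another input, so it does not increase $\Phi$.

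A probe raises $V$ only by succeeding at a neuron with an attached input. At most $b$ neurons carry settled inputs with the right target, and at most $n$ carry only dislodged inputs. The probability of this is thus at most $C(b+n\kappa)/M\le Cb/M$.

A probe dislodges inputs with probability at most $Cn/M$. It then multiplies $\Phi$ by at most $y^b$, or by at most $y^b/z\le y^b-\frac12$ if the neuron is counted in $V$. Under (P) the latter event has probability at least $(V-b)/M$.

The mean multiplier at a probe is therefore at most $1+H/M$ with $H=Cb$, and under (P) at most $1+(H-V/2)/M$. Separating the cases $V\ge2H+2$ and $V<2H+2$ gives
$$\Phi\left(1+\frac{H-V/2}{M}\right)\le\left(1-\frac1M\right)\Phi+\frac{e^{Cb}}{M}.$$
Iteration bounds the mean of $\Phi$ after probe $t$ by the expressions in (5). The maximal inequality for nonnegative supermartingales completes the proof. ∎

### 3.3 A birth–death chain

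Let $Q$ move from $r$ to $r+1$ with probability $a/M=1/K$, move to $r-1$ with probability $r/M$, and otherwise stay put. We stop it at $2n$. Let $T_r$ be the first time that $Q\ge r$. A subscript on $\mathbb E$ or $\mathbb P$ gives the starting point.

We use the standard Charlier-polynomial martingale of the infinite-server queue [8]. For $\lambda>0$, put $\beta=(1+\lambda/M)^{-1}$ and
$$G_\lambda(r)=\sum_{k=0}^r\binom rk\frac{\Gamma(\lambda+k)}{\Gamma(\lambda)\,a^k}=\frac1{\Gamma(\lambda)}\int_0^\infty s^{\lambda-1}e^{-s}\left(1+\frac sa\right)^rds .$$
A termwise check gives
$$a[G_\lambda(r+1)-G_\lambda(r)]-r[G_\lambda(r)-G_\lambda(r-1)]=\lambda G_\lambda(r).\tag{6}$$
Thus $\beta^tG_\lambda(Q_t)$ is a martingale up to $T_{2n}$. Optional stopping, followed by differentiation at $\lambda=0$, yields for $r'\le r$
$$\mathbb E_{r'}\beta^{T_r}=\frac{G_\lambda(r')}{G_\lambda(r)},\qquad\mathbb E_0T_r=M\sum_{k=1}^r\frac{r!}{(r-k)!\,k\,a^k}.\tag{7}$$
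Since $G_\lambda(r)\ge\lambda\,\mathbb E_0T_r/M$, the choice $\lambda=M/t$ gives
$$\mathbb P_0(T_r\le t)\le et/\mathbb E_0T_r.\tag{8}$$

In the limits below $\lambda=O(n)$, so $\beta^T=\exp[-(1+O(1/n))\lambda T/M]$. We may therefore treat these expectations as Laplace transforms and apply the continuity theorem [11]. Put $u_r=G_\lambda(r)/G_\lambda(r-1)-1$, so that $\mathbb E_{r-1}\beta^{T_r}=1/(1+u_r)$.

**Lemma 4.**

*(i) In the ordered regime, if $Q_0=0$ and $r/n\to1$, then $T_r/M$ and its mean tend to $-\ln(1-1/\zeta)$, the former in probability.*

*(ii) In the critical regime, if $r=n+O(D)$, then $G_\lambda(r)\sim n^{\lambda/2}A_\theta(\lambda)/\Gamma(\lambda)$ for fixed $\lambda$, and $\mathbb E_0T_r\le M(\frac12\ln n+C)$.*

*(iii) In the disordered regime, $\ln\mathbb E_0T_r=r\ln(r/a)-r+a+O(\ln n)$ for $a\le r\le n$.*

*(iv) In the setting of (ii), $u_r\le C\sqrt{\lambda/n}$ for $c\le\lambda\le n$, and $u_r\sim\sqrt{\lambda/n}$ for $1\ll\lambda\ll n$. For fixed $\lambda$, $\sqrt n\,u_r\to A_\theta(\lambda+1)/A_\theta(\lambda)$.*

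*(v) In every regime, if $r/n\to1$, then $\mathbb P_{r-1}(T_r\le xK)\to\int_0^xg_\zeta$. Also $\int_0^\infty g_\zeta=\min(1,\zeta)$.*

*Proof.* (i) Dominated convergence in the series gives $G_\lambda(r)\to(1-1/\zeta)^{-\lambda}$ and $\mathbb E_0T_r/M\to\sum_k\zeta^{-k}/k$.

(ii) Substitute $s=\sqrt n\,v$ in the integral. The exponent $-s+r\ln(1+s/a)$ tends to $-\theta v-v^2/2$ and is at most $Cv-c\min(v^2,\sqrt n\,v)$, so dominated convergence applies. The $k$-th term of the sum in (7) is at most $k^{-1}\exp[Ck/\sqrt n-k(k-1)/(4n)]$. Summing gives the bound on the mean.

(iii) The ratio $r!/[(r-k)!\,a^k]$ is largest when $r-k$ is within one of $a$. Apply Stirling's formula.

(iv) By Cauchy–Schwarz, $G_\lambda$ is log-convex in $r$, so $u_r$ is nondecreasing. Define the convex function
$$h_r(u)=au-\frac{ru}{1+u}=(a-r)u+\frac{ru^2}{1+u}.$$
Equation (6) reads $h_k(u_k)=\lambda-a(u_{k+1}-u_k)$, whence $h_r(u_r)\le\lambda$.

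Among the $\lceil\sqrt n\rceil$ indices preceding $r$, some $k$ has $u_{k+1}-u_k\le u_r/\sqrt n$. For this $k$ we get $h_r(u_k)\ge\lambda-C\sqrt n\,u_r$. Since $h_r$ increases wherever it is positive,
$$\lambda-C\sqrt n\,u_r\le h_r(u_r)\le\lambda,\tag{9}$$
where the lower bound is asserted when it is positive.

In the critical regime $|a-r|=O(\sqrt n)$, so the upper bound gives $u_r\le C\sqrt{\lambda/n}$. For $1\ll\lambda\ll n$, (9) then gives $nu_r^2\sim\lambda$. For fixed $\lambda$, use (ii) and the identity $G_\lambda(r)-G_\lambda(r-1)=(\lambda/a)G_{\lambda+1}(r-1)$.

(v) Take $\lambda=sa$ with $s>0$ fixed. Inequality (9) holds in every regime. It shows that $u_r$ is bounded and converges to the positive root of $\zeta u-u/(1+u)=\zeta s$. Hence
$$\mathbb E_{r-1}e^{-sT_r/K}\to\tfrac12\left[1+\zeta+\zeta s-\sqrt{(1+\zeta+\zeta s)^2-4\zeta}\right].$$
This is the transform of $g_\zeta$, the busy-period density of a single-server queue, because
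$$\int_0^\infty e^{-wx}\,\frac{I_1(\alpha x)}{x}\,dx=\frac{w-\sqrt{w^2-\alpha^2}}{\alpha}\qquad(w\ge\alpha>0).$$
Its value at $s=0$ is $\min(1,\zeta)$. ∎

In the ordered and critical regimes, the mean of $T_{n+D}$ is at most $CM\ln n$ from every starting point. Repeated use of Markov's inequality gives
$$T_{n+D}\le\sqrt\Lambda\,M\quad\text{w.o.p.}\tag{10}$$

### 3.4 The cost of learning

We now couple the network to $Q$. In a given stage, start $Q$ at the value of $Y$ after the opening, or at $0$ in stage $0$. Represent the outcome of each probe by a uniform variable $U\in[0,1]$, independent of the past, so that $Y$ rises if $U<p$ and falls if $U>1-q$. Let $Q$ rise if $U<1/K$ and fall if $U>1-Q/M$. After the stage ends, or after $\sigma$, continue $Q$ independently.

The two processes never move in opposite directions. By Lemma 2, $|Y-Q|$ can increase only if $U$ is within $\varepsilon$ of $1/K$ or of $1-Y/M$. This has probability at most $4\varepsilon$, so w.o.p. it happens at most $D$ times in $\Lambda M$ probes.

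Under (P), we drive a second chain $Q^-$ with the same variables, replacing $a$ by $a-n/K$. Then (4) gives, throughout the stage,
$$Q^-\le Y\le Q+b.\tag{11}$$
The stage is thus complete by the time $Q^-$ reaches $n$. Since $a$ has changed by only $O(1)$, Lemma 4 and (10) apply to $Q^-$ as well.

**Lemma 5.** *In the ordered and critical regimes, let $m=0$ or let $m$ be as in Theorem 2. W.o.p., $Z\le D$ just before and throughout stage $m$, and $|Y-Q|\le D$ throughout it. On this event,*
$$Q_\tau\ge n-2D,\qquad T_{n-2D}\le\tau\le T_{n+D}.\tag{12}$$

*Proof.* The stage is complete if $Y=n$, and it can be complete only if $Y\ge n-Z$. So the two bounds imply (12).

Under (A), Lemma 2 and Lemma 3 with $z=2$ give $V\le\Lambda^2$, and hence $Z\le D$, w.o.p. during the first $\Lambda M$ probes. The coupling bound holds over the same period. By (10), each successive stage then takes at most $\sqrt\Lambda M$ probes, so all $m+1$ stages fit within that period.

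Under (P), start counting at stage $l=\max(0,m-n^4)$. In any one map, the number of preimages of a given output is stochastically at most $C+\mathrm{Bin}(n,1/(K-1))$. Hence w.o.p. $b\le\Lambda$ in stages $l,\dots,m$. We condition on these maps, which are independent of the network.

By (10) and (11), w.o.p. each of these stages takes at most $\sqrt\Lambda M$ probes, making at most $n^7$ in total. If $l=0$, then $\Phi_0=1$. If $l>0$, at least $n^4$ probes precede stage $m$, because every stage contains one, and the term $\Phi_0(1-1/M)^t$ in (5) is then negligible. A union bound in (5) gives $V\le\Lambda^2$ at all the required times. Thus $Z\le\Lambda^3\le D$, and the coupling bound applies as before. ∎

*Proof of Theorem 1.* Part (a) follows from (3), (12) and Lemma 4(i).

For (b), equation (7) and Lemma 4(ii) give
$$\mathbb E_0\exp\left[-\lambda\left(T_r/M-\tfrac12\ln n\right)\right]\to\Gamma(\lambda)/A_\theta(\lambda)$$
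for both $r=n-2D$ and $r=n+D$. The right side tends to one as $\lambda\downarrow0$, so both centred variables converge in law to $W$. By (12), so does $\tau/M-\frac12\ln n$. Since $\zeta=1+O(n^{-1/2})$, we may replace $\tau/M$ by $\rho_0/(nK)$. For $\theta=0$ we have $A_0(\lambda)=2^{\lambda/2-1}\Gamma(\lambda/2)$, and the duplication formula gives
$$\frac{\Gamma(\lambda)}{A_0(\lambda)}=\frac{2^{\lambda/2}}{\sqrt\pi}\,\Gamma\!\left(\frac{\lambda+1}2\right)=\mathbb E|\xi|^\lambda .$$

For (c), the bounds $Z\le D$ and $|Y-Q|\le D$ still hold w.o.p. during the first $\Lambda M$ probes of stage $0$. By (8) and Lemma 4(iii), w.o.p. $Q$ does not reach $n-2D$ in this time. Hence $\tau>\Lambda M$ w.o.p., which proves the first claim.

Now assume (P), and fix a small $\eta>0$. Here $b$ is bounded. Taking $z$ large in (5), we find that with probability tending to one,
$$Z\le\eta n\quad\text{during the first }e^{(J+1)n}\text{ probes.}\tag{13}$$
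On this event, (11) gives $\tau\ge\min\{T_{\lfloor(1-2\eta)n\rfloor},e^{(J+1)n}\}$. Applying (8) and Lemma 4(iii), and then letting $\eta\downarrow0$, gives $\ln\tau\ge Jn-o(n)$ in probability.

In the other direction, $\mathbb E\tau$ is at most the mean time for $Q^-$ to reach $n$, which is $e^{Jn+o(n)}$. Markov's inequality completes (c).

The same comparison with $Q^-$, together with Lemma 4, gives the stated upper bounds on the mean in all three regimes. The lower bounds follow from convergence in probability. ∎

### 3.5 Avalanches

At the critical point the largest avalanches have probability of order $n^{-1/2}$, and (12) alone says too little about them. We supplement it by showing that the coupling is very likely to be exact early in an avalanche.

*Proof of Theorem 2.* Let $Z_0$ be the value of $Z$ just before the opening, and put $r=n-Z_0$. With probability at least $1-2Z_0/n$, the reassigned input is regular and alone on its neuron. Then $Y$ and $Q$ start at $r-1$, and no input is dislodged.

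Consider the process until $Z$ first changes. A probe changes $Z$ only through an irregular success or by reaching a neuron with an irregular input. This has probability at most $C(b+Z_0)/M$. A retrial occurs at a neuron with no settled input, since any earlier success there would have been irregular. It therefore changes $Z$ with probability at most $\kappa$. The expected number of retrials generated by $t$ probes is at most $Cnt/M$.

Include the possibility that $Y$ and $Q$ separate, and discard the events already shown to be negligible. It follows that, outside an event of probability at most
$$\frac{2Z_0}{n}+\frac{Ct(\Lambda^6+Z_0)}{M},\tag{14}$$
we have $Y=Q$ and $Z=Z_0$ through the first $t$ probes and their retrials. In that case either $\tau=T_r\le t$, or both $\tau$ and $T_r$ exceed $t$.

For (a), take $t=\lfloor xK\rfloor$. Since $Z_0\le D$ w.o.p., (14) tends to zero, and Lemma 4(v) applies.

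For (c), comparison with $Q^-$ shows that stages $0,\dots,m$ take at most $e^{(J+1)n}$ probes with probability tending to one. The argument for (13) applies across these stages and gives $Z_0/n\to0$ in probability. Again (14) vanishes and Lemma 4(v) applies.

For (b), condition on $Z_0\le D$; all the estimates below are uniform in $Z_0$. Take $t=\lfloor n^{1.3}\rfloor$, so that (14) is $O(n^{-0.6})$. Lemma 4(iv) with $\lambda=M/t$ gives
$$\mathbb P_{r-1}(T_r>t)\le\frac{\mathbb E_{r-1}(1-\beta^{T_r})}{1-\beta^t}\le Cn^{-0.15}.$$

Let $T'$ be the first time after $t$ at which $Q\ge n-2D$. If both $\tau$ and $T_r$ exceed $t$, then by (12) both lie between $T'$ and $T_{n+D}$. For any $c\le\lambda\le n$, the strong Markov property at $T'$ gives
$$\left|\mathbb E\beta^\tau-\mathbb E_{r-1}\beta^{T_r}\right|\le Cn^{-0.6}+Cn^{-0.15}\left(1-\frac{G_\lambda(n-2D)}{G_\lambda(n+D)}\right).$$
The last bracket is at most $3Du_{n+D}\le Cn^{0.1}\sqrt{\lambda/n}$. By (3),
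$$\mathbb E(1-\beta^{\rho_m})=\frac{u_r}{1+u_r}+o\!\left(\sqrt{\lambda/n}\right).\tag{15}$$

By passing to subsequences we may assume that $x/n$ converges. If its limit is zero, put $\lambda=sa/x$ with $s>0$ fixed. Then (15) and Lemma 4(iv) give
$$\sqrt x\int_0^\infty e^{-sv}\,\mathbb P(\rho_m>vxK)\,dv\to\frac1{\sqrt s}=\int_0^\infty\frac{e^{-sv}}{\sqrt{\pi v}}\,dv .$$
If the limit is positive, keep $\lambda$ fixed to obtain
$$\sqrt n\int_0^\infty e^{-\lambda v}\,\mathbb P(\rho_m>vM)\,dv\to\frac{A_0(\lambda+1)}{\lambda A_0(\lambda)}=\sqrt{\frac2\pi}\int_0^\infty\frac{e^{-\lambda v}\,dv}{\sqrt{e^{2v}-1}} .$$
The last identity is a beta integral in the variable $e^{-2v}$; both sides equal $\Gamma(\frac{\lambda+1}2)/[\sqrt2\,\Gamma(\frac\lambda2+1)]$.

In each case, convergence of the Laplace transforms implies convergence of the integrals of the rescaled tails over bounded intervals [11]. The tails are monotone and their limits are continuous, so they converge locally uniformly on $v>0$. Taking $v=1$ in the first case and $v=x/a$ in the second proves (2). ∎

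These results may be compared with the spread of an epidemic. Ignoring idle steps, $X=n-Q$ rises or falls with odds $(1-X/n)/\zeta$. This is the jump chain of the susceptible–infected–susceptible model with reproduction number $1/\zeta$. An input needs about $K$ probes to find its target, and each probe breaks another path with probability about $n/M$. One repair therefore creates about $1/\zeta$ new faults. The exponent $3/2$, the window of width $n^{-1/2}$ and the Ornstein–Uhlenbeck first-passage form (2) are those of critical outbreak sizes in that model [9,10].

## 4 Conclusions

The transition observed in [3] is a true phase transition, located exactly at $\zeta=1$. On the ordered side, the normalized learning cost diverges logarithmically and the avalanche cutoff diverges as $(\zeta-1)^{-2}$. At the critical point the avalanche exponent is $3/2$. These laws depend neither on the order of presentation nor on the feedback rule within the classes considered, which makes precise the claim that geometry alone selects the phase.

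Two parts of the picture are proved only for proportional feedback: the detailed behaviour of the disordered phase, and the persistence of the avalanche laws after arbitrarily many adaptations. For additive feedback we control the memory in the strengths only over a polynomial time. Extending those two parts to it remains open.

## References

[1] D. R. Chialvo, P. Bak, Neurosci. 90 (1999) 1137.

[2] P. Bak, D. R. Chialvo, Phys. Rev. E 63 (2001) 031912.

[3] J. Wakeling, Physica A 325 (2003) 561; arXiv:cond-mat/0204562.

[4] J. R. Wakeling, Adaptivity and 'Per learning', arXiv:q-bio/0403025.

[5] J. P. Carbajal, D. A. Martin, D. R. Chialvo, Learning by mistakes in memristor networks, arXiv:2011.07201.

[6] M. Brigham, Self-Organised Learning in the Chialvo-Bak Model, MSc thesis, University of Edinburgh, 2009 (cited from memory).

[7] F. Guillemin, A. Simonian, Adv. Appl. Probab. 27 (1995) 862.

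[8] P. Robert, Stochastic Networks and Queues, Springer, Berlin, 2003, Ch. 6.

[9] R. G. Dolgoarshinnykh, S. P. Lalley, J. Appl. Probab. 43 (2006) 892; arXiv:math/0512252.

[10] D. A. Kessler, J. Appl. Probab. 45 (2008) 757; arXiv:0709.3049.

[11] W. Feller, An Introduction to Probability Theory and Its Applications, Vol. II, 2nd ed., Wiley, New York, 1971, Sec. XIII.1.
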